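\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Ec}{\mathcal E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\wTV}{\mathrm{wTV}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Len}{\mathrm{Len}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hH}{{\widehat H_n}}
\newcommand{\tH}{{\widetilde H_n}}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bd}{\mathbf d}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\boldsymbol\epsilon}
\newcommand{\sP}{\mathsf P}
\allowdisplaybreaks

\title{\bf Exact Minimax Rates for Poisson Empirical Bayes\\ via the Gamma-Smoothed NPMLE}
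\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the Poisson means problem, a Gamma mixture prior can be estimated at a polynomial rate by the smooth nonparametric maximum likelihood estimator (NPMLE) of Kim (2026). The optimal rate was left open. We determine it up to a constant factor. When the Gamma components have shape $\kappa$ and rates in $[L,U]$, the minimax total variation risk is of order
\[
n^{-\alpha}(\log n)^{(1-\kappa)\alpha+\kappa/2-3/4},
\]
where $\alpha=\alpha(L,U)\in(0,1/2)$ is an explicit ratio of elliptic integrals. The smooth NPMLE attains this rate with no logarithmic loss, for the prior density and for the posterior density. The unconstrained smooth NPMLE, which does not use $L$ or $U$, attains the same exponent $\alpha$. We also bound the errors in coverage and in expected length of the plug-in confidence sets by the minimax rate.
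\end{abstract}

\section{Introduction}
We study the Poisson mixture model
\begin{equation}\label{eq:model}
X_i\mid\theta_i\overset{ind}\sim\mathrm{Poi}(\theta_i),\qquad \theta_i\overset{iid}\sim G^*,\qquad i=1,\dots,n,
\end{equation}
in which only the counts $X_i$ are observed. Empirical Bayes (EB) confidence sets for the $\theta_i$ require an estimate of the prior $G^*$. For general priors this problem has logarithmic rates \cite{Miao,RR}.

Kim \cite{Kim} obtained a polynomial rate by modeling $G^*$ as a mixture of Gamma distributions with a common shape $\kappa$, and fitting the law of their rate parameter by nonparametric maximum likelihood. Suppose that this law is supported on $[L,U]$ and that the likelihood is maximized over laws on $[L,U]$. Theorem 3.3 of \cite{Kim} then bounds the total variation risk of the resulting \emph{smooth NPMLE} by a multiple of
\begin{equation}\label{eq:old}
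n^{-\alpha_*}(\log n)^{(1-\kappa)_++\alpha_*}
\end{equation}
for an explicit $\alpha_*=\alpha_*(L,U)>0$. That paper gives no lower bound, and conjectures in its Appendix A that the optimal rate depends on $(L,U)$. Our aim is to find the optimal rate and to decide whether the smooth NPMLE attains it.

\subsection{Main contributions}
\begin{itemize}
\item We find the minimax rate for the prior density, including its logarithmic factor, for all $\kappa>0$ and $0<L<U<\infty$. The smooth NPMLE attains it under the same assumptions as in \cite{Kim} (Theorems~\ref{thm:upper} and~\ref{thm:lower}). For $[L,U]=[2,4]$, the exponent rises from about $0.0045$ in \eqref{eq:old} to about $0.35$.
\item We prove the same upper and lower bounds for the posterior density (Theorem~\ref{thm:post}).
\item We remove the requirement that $[L,U]$ be known. The unconstrained smooth NPMLE has the optimal exponent for every interval that supports the true mixing distribution (Theorem~\ref{thm:free}).
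\item We sharpen the coverage bound for the plug-in EB confidence sets, and show that their expected length converges to the oracle length at the same rate (Theorem~\ref{thm:sets}).
\end{itemize}

\subsection{Related work}
The model, the estimator and the confidence sets are those of \cite{Kim}, and to our knowledge \eqref{eq:old} is the best earlier bound. For Gaussian location mixtures, Kim and Sen \cite{KS} identify the optimal polynomial exponent of the smooth NPMLE and prove convergence of coverage and length. For Poisson mixtures, polynomial rates in the Gaussian-smoothed Wasserstein distance were proved in \cite{HMS} and sharpened in \cite{TP,LH}. Those results concern a different loss and a different class of priors.

Exponents given by harmonic measure are familiar in the stability theory of analytic continuation \cite{GH}, and related complex-analytic arguments are used for mixture models in \cite{PW,TP}. The Blaschke products in our proof satisfy orthogonality relations with a varying weight. Relations of this kind come from the rational approximation of Markov functions \cite{BSW}.

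The absence of a logarithmic loss rests on a bound for certain linear functionals of the NPMLE. Parametric rates for linear functionals of the Poisson NPMLE are known for a fixed mixing distribution that has infinite support and satisfies a regularity condition \cite{LT}, or that has finite support \cite{ZV}. Here the functionals change with $n$, and the bound must be uniform over the mixing distribution. See \cite{HM} for the Hellinger optimality of the NPMLE in Gaussian mixtures.

\section{Hierarchical Poisson model and smooth NPMLE}
Fix a known shape $\kappa>0$. In the shape--rate parametrization, the model is
\begin{equation}\label{eq:hier}
X_i\mid\theta_i\overset{ind}\sim\mathrm{Poi}(\theta_i),\qquad
\theta_i\mid\lambda_i\overset{ind}\sim\mathrm{Gamma}(\kappa,\lambda_i),\qquad
\lambda_i\overset{iid}\sim H^*.
\end{equation}
Let $\Pc(A)$ denote the probability measures on $A$, and let $c_x=\Gamma(x+\kappa)/(x!\,\Gamma(\kappa))$. A mixing distribution $H$ determines the prior, marginal and posterior densities
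\begin{gather*}
g_H(\theta)=\int_{(0,\infty)}\frac{\lambda^\kappa\theta^{\kappa-1}e^{-\lambda\theta}}{\Gamma(\kappa)}\dd H(\lambda),\qquad
f_H(x)=\int \frac{c_x\lambda^\kappa}{(1+\lambda)^{x+\kappa}}\dd H(\lambda),\\
\pi_H(\theta\mid x)=\frac{e^{-\theta}\theta^x}{x!}\,\frac{g_H(\theta)}{f_H(x)}.
\end{gather*}
As in \cite{Kim}, mass at $\lambda=\infty$ contributes to $f_H(0)$ and not to $g_H$. We consider any measurable choices of
\[
\hH\in\operatorname*{argmax}_{H\in\Pc([L,U])}\sum_{i=1}^n\log f_H(X_i),\qquad
\tH\in\operatorname*{argmax}_{H\in\Pc((0,\infty])}\sum_{i=1}^n\log f_H(X_i).
\]
We call $g_\hH$ the smooth NPMLE and $g_\tH$ the unconstrained smooth NPMLE.

\section{Statistical properties of the smooth NPMLE}\label{sec:main}
Throughout, $0<L<U<\infty$ and $n\ge2$. The positive constants $c,C$, and those implicit in $\lesssim$, $\gtrsim$ and $\asymp$, depend only on $(\kappa,L,U)$ unless stated otherwise. We write $\TV(g,g')=\frac12\|g-g'\|_1$ and $h(f,f')=\|\sqrt f-\sqrt{f'}\|_2$.

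\subsection{Prior density estimation}
Define
\begin{equation}\label{eq:alpha}
\alpha=\alpha(L,U):=\frac{\int_U^\infty Q(\lambda)^{-1/2}\dd\lambda}{\int_0^LQ(\lambda)^{-1/2}\dd\lambda},\qquad
Q(\lambda):=\lambda(\lambda-L)(\lambda-U)\Big(\lambda+\frac{U-L}{1+U}\Big),
\end{equation}
and
\[
r_n:=n^{-\alpha}(\log n)^{(1-\kappa)\alpha+\kappa/2-3/4}.
\]
Appendix~\ref{app:setup} shows that $0<\alpha<1/2$. Our main result is the following pair of theorems, proved in Appendices~\ref{app:upper} and~\ref{app:lower}.

\begin{theorem}\label{thm:upper}
If \eqref{eq:hier} holds with $H^*\in\Pc([L,U])$, then
\[
\E_{H^*}\big[\TV(g_\hH,g_{H^*})\big]\lesssim r_n .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
With the infimum taken over all estimators based on $X_1,\dots,X_n$,
\[
\inf_{\hat g}\sup_{H^*\in\Pc([L,U])}\E_{H^*}\big[\TV(\hat g,g_{H^*})\big]\gtrsim r_n .
\]
\end{theorem}

\begin{remark}[Size of the exponent]
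The exponent $\alpha_*$ in \eqref{eq:old}, given in Remark D.1 of \cite{Kim}, is always below $0.03$. It tends to $0$ both as $U\downarrow L$ and as $L\downarrow0$. In contrast, \eqref{eq:alpha} gives
\[
\lim_{U\downarrow L}\alpha=\frac12,\qquad \lim_{L\downarrow0}\alpha=\frac2\pi\arctan\frac1{\sqrt{1+U}},\qquad \lim_{U\to\infty}\alpha=0 .
\]
In particular, the optimal exponent does depend on $(L,U)$, as conjectured.
\end{remark}

\subsection{Posterior density estimation}
For the posterior we use the loss $\wTV(\pi,\pi_H)=\sum_xf_H(x)\,\TV(\pi(\cdot\mid x),\pi_H(\cdot\mid x))$. The next theorem is proved in Appendix~\ref{app:post}.

\begin{theorem}\label{thm:post}
With both suprema taken over $H^*\in\Pc([L,U])$,
\[
\inf_{\hat\pi}\sup_{H^*}\E_{H^*}\big[\wTV(\hat\pi,\pi_{H^*})\big]\asymp
\sup_{H^*}\E_{H^*}\big[\wTV(\pi_\hH,\pi_{H^*})\big]\asymp r_n .
\]
\end{theorem}

\subsection{Estimation without the support constraint}
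In practice $[L,U]$ is rarely known. The following stability inequality places no support condition on the fitted distribution. Its proof is in Appendix~\ref{app:free}.

\begin{theorem}\label{thm:free}
Let $H^*\in\Pc([L,U])$. If $H\in\Pc((0,\infty])$ and $h(f_H,f_{H^*})\le\varepsilon\le1/2$ with $\varepsilon>0$, then
\begin{equation}\label{eq:stab}
\TV(g_H,g_{H^*})\lesssim\varepsilon^{2\alpha}\{\log(1/\varepsilon)\}^{\kappa/2+9/4}.
\end{equation}
Consequently, $\E_{H^*}[\TV(g_\tH,g_{H^*})]\lesssim n^{-\alpha}(\log n)^{\kappa/2+3}$.
\end{theorem}

\begin{remark}[Logarithmic factor]
By Theorem~\ref{thm:lower}, the exponent in Theorem~\ref{thm:free} is optimal for every $[L,U]$. We do not determine the exact logarithmic factor for the unconstrained estimator.
\end{remark}

\section{Optimal marginal coverage sets}\label{sec:sets}
For a set-valued rule $x\mapsto\Ic(x)$, let
\[
\Cov_H(\Ic)=\sum_xf_H(x)\int_{\Ic(x)}\pi_H(\theta\mid x)\dd\theta,\qquad \Len_H(\Ic)=\sum_xf_H(x)\,|\Ic(x)|
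\]
be its marginal coverage and expected length. Fix $\beta\in(0,1)$. By Theorem 4.1 of \cite{Kim}, each $H\in\Pc((0,\infty))$ has a unique threshold $k_H$ for which the rule
\[
\Ic_H(x)=\{\theta:\pi_H(\theta\mid x)\ge k_H\}
\]
satisfies $\Cov_H(\Ic_H)=1-\beta$. This rule minimizes $\Len_H$ subject to $\Cov_H\ge1-\beta$. Thus $\Ic_{H^*}$ is the oracle rule and $\Ic_\hH$ is its EB estimate. The following is proved in Appendix~\ref{app:sets}.

\begin{theorem}\label{thm:sets}
If \eqref{eq:hier} holds with $H^*\in\Pc([L,U])$, then
\[
\E_{H^*}\big|\Cov_{H^*}(\Ic_\hH)-(1-\beta)\big|\lesssim r_n,\qquad
\E_{H^*}\big|\Len_{H^*}(\Ic_\hH)-\Len_{H^*}(\Ic_{H^*})\big|\lesssim\beta^{-2}r_n .
\]
\end{theorem}

The first bound replaces the rate \eqref{eq:old} in Theorem 4.2 of \cite{Kim}. We make no claim of optimality for these two bounds.

\begin{thebibliography}{99}\small
\bibitem{BSW} L. Baratchart, H. Stahl and F. Wielonsky. Asymptotic error estimates for $L^2$ best rational approximants to Markov functions. \emph{J. Approx. Theory} 108:53--96, 2001.
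\bibitem{GH} Y. Grabovsky and N. Hovsepyan. Explicit power laws in analytic continuation problems via reproducing kernel Hilbert spaces. arXiv:1907.13325.
\bibitem{HMS} F. Han, Z. Miao and Y. Shen. Nonparametric mixture MLEs under Gaussian-smoothed optimal transport distance. arXiv:2112.02421.
\bibitem{HM} S. Hundrieser and T. Manole. Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.
\bibitem{JPW} S. Jana, Y. Polyanskiy and Y. Wu. Optimal empirical Bayes estimation for the Poisson model via minimum-distance methods. \emph{Inf. Inference}, 2025.
\bibitem{Kim} T. Kim. Poisson empirical Bayes via Gamma-smoothed nonparametric maximum likelihood. arXiv:2605.03594.
\bibitem{KS} T. Kim and B. Sen. Empirical Bayes estimation and inference via smooth nonparametric maximum likelihood. arXiv:2603.27843.
\bibitem{LT} D. Lambert and L. Tierney. Asymptotic properties of maximum likelihood estimates in the mixed Poisson model. \emph{Ann. Statist.} 12:1388--1399, 1984.
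\bibitem{LH} K. Lim and F. Han. Smoothed NPMLEs in nonparametric Poisson mixtures and beyond. arXiv:2406.08808.
\bibitem{Lindsay} B. G. Lindsay. \emph{Mixture Models: Theory, Geometry and Applications}. IMS, 1995.
\bibitem{Miao} Z. Miao, W. Kong, R. K. Vinayak, W. Sun and F. Han. Fisher--Pitman permutation tests based on nonparametric Poisson mixtures with application to single cell genomics. \emph{J. Amer. Statist. Assoc.} 119, 2024.
\bibitem{Nehari} Z. Nehari. \emph{Conformal Mapping}. McGraw-Hill, 1952.
\bibitem{PW} Y. Polyanskiy and Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
\bibitem{RR} F. Roueff and T. Ryd\'en. Nonparametric estimation of mixing densities for discrete distributions. \emph{Ann. Statist.} 33:2066--2108, 2005.
\bibitem{ST} E. B. Saff and V. Totik. \emph{Logarithmic Potentials with External Fields}. Springer, 1997.
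\bibitem{Szego} G. Szeg\H o. \emph{Orthogonal Polynomials}, 4th ed. AMS, 1975.
\bibitem{TP} A. Teh and Y. Polyanskiy. Comparing Poisson and Gaussian channels (extended). arXiv:2306.16735.
\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{ZV} Y. Zhang and S. Volgushev. Adaptivity of the NPMLE to finitely discrete mixing distributions in Gaussian/Poisson mixtures. arXiv:2604.12087.
\end{thebibliography}

\appendix
\begin{center}{\LARGE\bf Appendix}\end{center}

\section{Discussion of the proof strategy}
We expand the mixing distribution in Chebyshev polynomials of a conformal coordinate. The $k$th coefficient contributes an amount $\omega_k$ to the prior density in $L^1$, and can be estimated with error $\sigma_k/\sqrt n$. The sequence $\omega_k$ decays geometrically while $\omega_k\sigma_k$ grows geometrically. The risk is therefore governed by the few coefficients near the index $k_n$ at which $\sigma_k$ reaches $\sqrt n$. Perturbing one of them gives the lower bound.

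For the NPMLE, the Hellinger bound $\sqrt{\log n/n}$ would lose a factor $(\log n)^\alpha$. To avoid this, we split the sampling noise into the error of the NPMLE and the gradient of the likelihood. Positivity of the mixing distribution nearly confines the error to a deterministic subspace. The sign of the gradient nearly confines it to the orthogonal complement. The error is thus close to a fixed projection of the noise, and each coefficient can be bounded separately.

\section{Proofs for Section~\ref{sec:main}}
\subsection{Reparametrization and Chebyshev expansion}\label{app:setup}
Put
\[
q=(1+L)^{-1/2},\qquad p=\frac1{q(1+U)},\qquad I=[p,q]\subset(0,1),\qquad t=\frac1{q(1+\lambda)} .
\]
Let $\mu_H$ be the image of $(\lambda/(1+\lambda))^\kappa\dd H(\lambda)$ under $\lambda\mapsto t$. It has mass at most one, and
\begin{equation}\label{eq:rep}
f_H(x)=c_xq^x\int t^x\dd\mu_H,\qquad g_H=\int K_t\dd\mu_H,\qquad
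K_t(\theta):=\frac{\theta^{\kappa-1}e^{\theta-\theta/(qt)}}{\Gamma(\kappa)(qt)^{\kappa}},
\end{equation}
with $K_0:=0$. The class $\Pc([L,U])$ corresponds to the positive measures $\mu$ on $I$ with $\int(1-qt)^{-\kappa}\dd\mu=1$. We write $f^*$ and $\mu^*$ for $f_{H^*}$ and $\mu_{H^*}$. Note that
\[
c_x\asymp(1+x)^{\kappa-1},\qquad \sum_xc_xz^x=(1-z)^{-\kappa},\qquad \|K_t\|_1\le(1-qt)^{-\kappa}.
\]
For a function $\phi$ analytic near the unit circle, $\phi_x$ is its $x$th Laurent coefficient. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2$ or, through these coefficients, to $L^2$ of the circle. Let $b_y(t)=(t-y)/(1-yt)$.

We use the following classical facts about the domain $\Omega=\overline{\mathbb C}\setminus(I\cup I^*)$, where $I^*=[1/q,1/p]$; see \cite{Nehari} and \cite[Section II.5]{ST}. For some $\rho>1$ there is a conformal map $\Psi$ of $\Omega$ onto $\{1<|w|<\rho^2\}$. It is real on the real axis, $|\Psi|\to1$ at $I$, and $|\Psi|=\rho$ on the unit circle. It satisfies
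\begin{equation}\label{eq:green}
\frac{\Psi'(t)}{\Psi(t)}=\frac{\mathrm{const}}{\sqrt{(t-p)(t-q)(1-pt)(1-qt)}},\qquad
\log|\Psi(t)|=\log\rho+\int\log|b_y(t)|\dd\varpi(y),
\end{equation}
where $\varpi$ is a probability measure on $I$, the Green equilibrium measure. The function $\chi=(\Psi+1/\Psi)/2$ extends across $I$. It maps $\overline{\mathbb C}\setminus I^*$ conformally onto an ellipse, and $I$ onto $[-1,1]$. We set $|\Psi|=1$ on $I$.

Let $\rho_0=|\Psi(0)|\in(1,\rho)$. Integrating the first identity in \eqref{eq:green} over $(0,p)$ gives $\log\rho_0$, and over $(q,1/q)$ it gives $\log\rho^2$, in absolute value. In the variable $\lambda$ these intervals are $(U,\infty)$ and $(0,L)$, and the four branch points are the zeros of $Q$. Hence
\[
\rho_0=\rho^{2\alpha},\qquad 0<\alpha<1/2 .
\]
We also have
\[
|b_y(t)|^2-y^2=\frac{(1-y^2)\{(1+y^2)|t|^2-2y\operatorname{Re}t\}}{|1-yt|^2}.
\]
The condition $|t-\frac12|\ge\frac12$ means $\operatorname{Re}t\le|t|^2$. So \eqref{eq:green} gives, for $t\in\Omega$,
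\begin{equation}\label{eq:tangent}
|\Psi(t)|\ge\rho_0\exp\{c\min(|t|^2,1)\}\qquad\text{if }|t-\tfrac12|\ge\tfrac12 .
\end{equation}

Let $T_k$ be the Chebyshev polynomials, and define $\tau_k=T_k\circ\chi=(\Psi^k+\Psi^{-k})/2$. These functions are analytic in $|t|<1/q$ and bounded by one on $I$. Let $t(\vartheta)=\chi^{-1}(\cos\vartheta)$, and let $\nu_k$ be the image of $\pi^{-1}\cos(k\vartheta)\dd\vartheta$ on $[0,\pi]$ under this map. If $G$ is analytic on and inside a contour that surrounds $I$ and not $I^*$, the substitution $w=\Psi(t)$ gives
\begin{equation}\label{eq:contour}
\int G\dd\nu_k=\frac1{2\pi i}\oint G(t)Y_k(t)\dd t,\qquad Y_k:=\Psi^{-k-1}\Psi' .
\end{equation}
The Chebyshev expansion of $G$ is $\int G\dd\nu_0+2\sum_{k\ge1}\tau_k\int G\dd\nu_k$. In particular, with $\gamma_k=\int K_t\dd\nu_k(t)$,
\begin{equation}\label{eq:cheb}
K_t=\gamma_0+2\sum_{k\ge1}\tau_k(t)\gamma_k\qquad\text{if }|\Psi(t)|<\rho_0 .
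\end{equation}
This holds because, by \eqref{eq:tangent}, the region $|\Psi|<\rho_0$ lies in $\operatorname{Re}t>0$, where $t\mapsto K_t(\theta)$ is analytic.

Finally, define
\[
\sigma_k=\rho^k(1+k)^{(1-\kappa)/2},\qquad\omega_k=\rho_0^{-k}(1+k)^{\kappa/2-3/4},\qquad k_n=\min\{k:\sigma_k\ge\sqrt n\}.
\]
Then
\begin{equation}\label{eq:kn}
k_n\asymp\log n,\qquad\sigma_{k_n}\asymp\sqrt n,\qquad\omega_{k_n}\asymp r_n,\qquad\omega_k\sigma_k=(1+k)^{-1/4}(\rho/\rho_0)^k .
\end{equation}
In all proofs we may assume that $n$ exceeds a constant depending on $(\kappa,L,U)$.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
Write $\hat f=f_\hH$, $\hat\mu=\mu_\hH$ and $\Delta_k=\int\tau_k\dd(\hat\mu-\mu^*)$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:cheb} and Lemma~\ref{lem:cheb}(c) below, $\TV(g_\hH,g_{H^*})\lesssim\sum_k\omega_k|\Delta_k|$. Since $|\Delta_k|\le2$, the terms with $k>k_n$ sum to $O(\omega_{k_n})$. For the others, Lemma~\ref{lem:func} and \eqref{eq:kn} give
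\[
\sum_{k\le k_n}\omega_k\E|\Delta_k|\lesssim\sqrt{\frac{\log n}n}\sum_{k<k_n/2}\omega_k\sigma_k+\frac1{\sqrt n}\sum_{k\le k_n}\omega_k\sigma_k
\lesssim\frac{\omega_{k_n}\sigma_{k_n}}{\sqrt n}\asymp r_n .\qedhere
\]
\end{proof}

Let $\bar f_n$ be the empirical probability mass function. Put $m=\lceil3\log n/\log(1/q)\rceil$ and
\[
\Ec=\Big\{\max_iX_i\le m,\ \ n\chi^2(\bar f_n\|f^*)\le(\log n)^3\Big\}.
\]
The first lemma repeats the argument of \cite{JPW} and \cite[Theorem 3.1]{Kim}.

\begin{lemma}\label{lem:hell}
Let $H^*\in\Pc([L,U])$, and let $h$ be $h(f_\hH,f^*)$ or $h(f_\tH,f^*)$. Then $h^2\le4\chi^2(\bar f_n\|f^*)$, $\E h^2\lesssim\log n/n$ and $\mathbb P(\Ec^c)\lesssim(\log n)^{-2}$.
\end{lemma}
\begin{proof}
The fitted marginal minimizes $\mathrm{KL}(\bar f_n\|\cdot)$ over a class containing $f^*$. Also $h(\cdot,\cdot)^2\le\mathrm{KL}\le\chi^2$. The triangle inequality gives the first claim. Next, $\sum_{x>m}f^*(x)\le\sum_{x>m}c_xq^{2x}\lesssim n^{-3}$. Hence $\mathbb P(\max_iX_i>m)\lesssim n^{-2}$ and
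\[
\E\big[\chi^2(\bar f_n\|f^*)\mathbf 1\{\max_iX_i\le m\}\big]\le\frac{m+1}n+\sum_{x>m}f^*(x)\lesssim\frac{\log n}n .
\]
The other two claims follow from $h^2\le2$ and Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:loc}
Fix $0<r_-<1<r_+$, $A\ge1$ and $a\in\mathbb R$. Let $k\ge0$, and let $\phi$ be analytic on $r_-\le|t|\le r_+$. Suppose that $|\phi|\le Ae^{-k/A}$ on $|t|=r_-$ and $|\phi|\le A^{k+1}$ on $|t|=r_+$. Then, for every nonincreasing sequence $(w_x)$ in $[0,1]$,
\[
\sum_{x\ge0}(1+x)^aw_x|\phi_x|^2\le C\big\{(1+k)^aw_{\lceil ck\rceil}\|\phi\|^2+e^{-ck}\big\},
\]
where $c,C$ depend only on $(r_\pm,A,a)$.
\end{lemma}
\begin{proof}
For suitable $c$ and $C$, Cauchy's estimates give $|\phi_x|\le Ae^{-k/(2A)}$ for $0\le x<ck$, and $|\phi_x|\le Ar_+^{-x/2}$ for $x>Ck$. In the remaining range, $1+x\asymp1+k$ and $w_x\le w_{\lceil ck\rceil}$.
\end{proof}

\begin{lemma}\label{lem:cheb}
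The following hold for all $k\ge0$.
\begin{enumerate}
\item[(a)] For every nonincreasing $(w_x)$ in $[0,1]$, we have $\sum_xw_x\tau_{k,x}^2/c_x\lesssim\sigma_k^2(w_{\lceil ck\rceil}+e^{-ck})$. Also, $\sum_x|\tau_{k,x}|\lesssim(1+k)\rho^k$.
\item[(b)] $\sum_xc_x(\int t^x\dd\nu_k)^2\lesssim\sigma_k^{-2}$.
\item[(c)] $\|\gamma_k\|_1\lesssim\omega_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $r_\pm$ close to one. By \eqref{eq:green}, $|\Psi|<\rho$ inside the unit circle and $|\Psi|>\rho$ outside it.

(a) Apply Lemma~\ref{lem:loc} to $\rho^{-k}\tau_k$, which has norm at most one. The first bound is the case $a=1-\kappa$. The second follows from the case $a=2$ and the Cauchy--Schwarz inequality.

(b) By \eqref{eq:contour}, $\rho^k\int t^x\dd\nu_k$ is the $x$th Laurent coefficient of $\phi(\zeta)=\rho^k\zeta^{-1}Y_k(1/\zeta)$. This function is $O(1)$ on $|\zeta|=1$ and exponentially small on $|\zeta|=r_-$. Apply Lemma~\ref{lem:loc} with $a=\kappa-1$.

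(c) Let $d=1/q-1>0$. For $t,t'\in I$, a Gamma integral gives
\[
\int_0^\infty K_tK_{t'}\,\theta^{1-\kappa}e^{2d\theta}\dd\theta=\frac{q^{-\kappa}}{\Gamma(\kappa)}(t+t'-2tt')^{-\kappa}
=\frac{(2/q)^\kappa}{\Gamma(\kappa)}\sum_{j\ge0}c_j(2t-1)^j(2t'-1)^j .
\]
Since $\theta^{\kappa-1}e^{-2d\theta}$ is integrable, the Cauchy--Schwarz inequality yields
\[
\|\gamma_k\|_1^2\lesssim\sum_jc_j\Big(\int(2t-1)^j\dd\nu_k\Big)^2 .
\]
Use \eqref{eq:contour} on the circle $|t-\frac12|=\frac12$. It shows that $\rho_0^k\int(2t-1)^j\dd\nu_k$ is the $j$th Laurent coefficient of
\[
\phi(\zeta)=\rho_0^k(2\zeta)^{-1}Y_k\big((1+1/\zeta)/2\big).
\]
By \eqref{eq:tangent}, $\phi$ is exponentially small on $|\zeta|=r_-$, and $|\phi(\zeta)|\lesssim e^{-ck|1+\zeta|^2}$ on $|\zeta|=1$. Thus $\|\phi\|^2\lesssim(1+k)^{-1/2}$. Lemma~\ref{lem:loc} now gives $\|\gamma_k\|_1^2\lesssim\rho_0^{-2k}(1+k)^{\kappa-3/2}=\omega_k^2$.
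\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:func}
Let $H^*\in\Pc([L,U])$. Then $\E|\Delta_k|\lesssim\sigma_k\sqrt{\log n/n}$ for all $k$, and
\begin{equation}\label{eq:func}
\E|\Delta_k|\lesssim\sigma_k/\sqrt n\qquad\text{for }k_n/2\le k\le k_n .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: reductions.} Let $h=h(\hat f,f^*)$ and
\[
\eta_x=\int(t/q)^x\dd\mu^*,\qquad\hat\eta_x=\int(t/q)^x\dd\hat\mu,\qquad\eta=\eta_m .
\]
Both sequences are nonincreasing with values in $(0,1]$. Moreover, $f^*(x)=c_xq^{2x}\eta_x$ and $\hat f(x)=c_xq^{2x}\hat\eta_x$. By \eqref{eq:rep}, $\Delta_k=\sum_x\tau_{k,x}(\hat f-f^*)(x)/(c_xq^x)$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:cheb}(a) give
\begin{equation}\label{eq:crude}
\Delta_k^2\le2h^2\sum_x\tau_{k,x}^2(\hat\eta_x+\eta_x)/c_x\lesssim h^2\sigma_k^2 .
\end{equation}
With Lemma~\ref{lem:hell}, this proves the first claim. It also gives
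\[
\E[|\Delta_k|\mathbf 1_{\Ec^c}]\lesssim\sigma_k\{\E h^2\,\mathbb P(\Ec^c)\}^{1/2}\lesssim\sigma_k/\sqrt n .
\]
So it suffices to work on $\Ec$.

We next show that
\begin{equation}\label{eq:lin}
\max_{x\le m}|\hat\eta_x-\eta_x|\lesssim n^{-c}\qquad\text{on }\Ec .
\end{equation}
For real $\vartheta$ and small $\varepsilon$, the function $\log|t(\vartheta+i\varepsilon)/q|$ is smooth, even in $\varepsilon$, and nonpositive at $\varepsilon=0$. It is therefore at most $C\varepsilon^2$. Using \eqref{eq:contour} on the curve $|\Psi|=e^\varepsilon$, we get
\[
\Big|\int(t/q)^x\dd\nu_j\Big|\le e^{C\varepsilon^2x-\varepsilon j}.
\]
On $\Ec$ we have $h\lesssim n^{-1/3}$. By \eqref{eq:crude},
\[
|\Delta_j|\lesssim\min(1,n^{-1/3}\rho^{2j})\le n^{-\varepsilon/(12\log\rho)}e^{\varepsilon j/2}.
\]
Summing the Chebyshev expansion of $(t/q)^x$ gives $|\hat\eta_x-\eta_x|\lesssim\varepsilon^{-1}e^{C\varepsilon^2m}n^{-\varepsilon/(12\log\rho)}$ for $x\le m$. Since $m\lesssim\log n$, a small fixed $\varepsilon$ yields \eqref{eq:lin}.

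Now fix $k\in[k_n/2,k_n]$, so that $k\asymp m$. By Lemma~\ref{lem:cheb}(a), there is a constant $c_1\in(0,1)$ such that
\begin{equation}\label{eq:gain}
\sum_xw_x\tau_{k,x}^2/c_x\lesssim\sigma_k^2\big(w_{\lceil c_1m\rceil}+n^{-c_1}\big)
\end{equation}
for every nonincreasing $(w_x)$ in $[0,1]$. H\"older's inequality gives $\eta_{\lceil c_1m\rceil}\le\eta^{c_1}$. If $\eta^{c_1}\le1/\log n$, then \eqref{eq:crude}--\eqref{eq:gain} give $\Delta_k^2\lesssim h^2\sigma_k^2/\log n$ on $\Ec$, and \eqref{eq:func} follows. From now on we assume that
\begin{equation}\label{eq:eta}
\eta>(\log n)^{-1/c_1}.
\end{equation}

\emph{Step 2: the likelihood equations.} For $x\ge0$, define
\[
Z_x=\sqrt n\,\frac{(\bar f_n-f^*)(x)}{c_xq^x},\qquad
u_x=\sqrt n\,\frac{(\hat f-f^*)(x)}{c_xq^x},\qquad
D_x=\sqrt n\,c_xq^x\Big(\frac{\bar f_n(x)}{\hat f(x)}-1\Big).
\]
Then $u_x=\sqrt n\int t^x\dd(\hat\mu-\mu^*)$ and $Z_x-u_x=D_x\hat\eta_x/c_x$. The function $D(t)=\sum_xD_xt^x$ is analytic in $|t|<1/q$. The derivative of the log-likelihood at $\hH$ toward the point mass at $\lambda$ is $\sqrt n(1-qt)^\kappa D(t)$. Hence $D\le0$ on $I$; this is the usual gradient condition \cite{Lindsay}. Also $\int D\dd\hat\mu=\sqrt n\sum_x(\bar f_n-\hat f)(x)=0$. Therefore
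\begin{equation}\label{eq:delta}
\delta:=\sum_xu_xD_x=\sqrt n\int(-D)\dd\mu^*\ge0 .
\end{equation}

Let $v_x=\eta_{\min(x,m)}/c_x$, so that $\eta/c_x\le v_x\le1/c_x$. With coordinatewise operations, put
\[
\bz=Z/\sqrt v,\qquad\bu=u/\sqrt v,\qquad\bd=\sqrt v\,D,\qquad\be=\bz-\bu-\bd .
\]
These vectors lie in $\ell^2(\mathbb Z_+)$. For deterministic $\mathbf a$, the multinomial variance formula gives
\begin{equation}\label{eq:var}
\E\langle\bz,\mathbf a\rangle^2\le\sum_xa_x^2\,\eta_x/\eta_{\min(x,m)}\le\|\mathbf a\|^2 .
\end{equation}

We claim that $\|\be\|\le1$ on $\Ec$. There, $\|\bz\|^2\le(\log n)^3$ and $\|\bu\|^2\le4nh^2/\eta$, so both are bounded by powers of $\log n$. For $x\le m$, we have $\be_x=(\bz_x-\bu_x)(1-\eta_x/\hat\eta_x)$. The last factor is $O(n^{-c})$ by \eqref{eq:lin} and \eqref{eq:eta}. For $x>m$, we have $\bar f_n(x)=0$, so $|\be_x|\le3\sqrt{nc_x/\eta}\,q^x$. The squares of these terms sum to $O(n^{-2}/\eta)$. This proves the claim for large $n$.

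\emph{Step 3: a deterministic splitting.} Since $\mu^*(I)\ge(L/(1+L))^\kappa$, we may apply Lemma~\ref{lem:nodes} below to $\sqrt n\mu^*$. Let $N,s,\Pi,\Pi_-$ and $r$ be as in that lemma. None of them depends on the data. For $j\in\mathbb Z$, let $\phi^{j}$ and $\phi_-^j$ be the sequences of Laurent coefficients of $\Pi t^j$ and $\Pi_-t^j$ with indices $x\ge0$.

Lemma~\ref{lem:loc} applies to $\Pi$ and $\Pi_-$, with $N$ in place of $k$. It gives $\sum_xc_x^{\pm1}\Pi_x^2\lesssim s^{\mp2}$, and likewise for $\Pi_-$. Shifting the index by $j$ changes $1+x$ by a factor of at most $1+|j|$. Thus
\begin{equation}\label{eq:norms}
\|\sqrt v\,\phi^j\|\lesssim s(1+|j|)^C,\qquad
\|\phi^j/\sqrt v\|+\|\phi_-^j/\sqrt v\|\lesssim\eta^{-1/2}s^{-1}(1+|j|)^C .
\end{equation}

The functions $\Pi t^j$, $j\in\mathbb Z$, form an orthonormal basis of $L^2$ of the circle. Let $V$ be the orthogonal complement of $\{\phi^j:j\ge0\}$ in $\ell^2(\mathbb Z_+)$. It has dimension $2N$ and consists of geometrically decaying sequences. Let $\sP$ be the orthogonal projection onto $V/\sqrt v$, and let $\sP^\perp$ be the complementary projection. Note that $\sP(\sqrt v\,\phi^j)=0$ for $j\ge0$.

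Define $\bw=\sP^\perp\bu-\sP\bd$. Since $\bu+\bd=\bz-\be$,
\begin{equation}\label{eq:split}
\bu=\sP(\bz-\be)+\bw,\qquad\bd=\sP^\perp(\bz-\be)-\bw .
\end{equation}
Substituting into $\delta=\langle\bu,\bd\rangle$ gives, with the isometry $J=\sP^\perp-\sP$,
\begin{equation}\label{eq:energy}
\delta+\|\bw\|^2=\langle J(\bz-\be),\bw\rangle .
\end{equation}

\emph{Step 4: the coordinates of $\bw$ decay geometrically.} Put $a_j=\langle u,\phi^j\rangle$ for $j\ge0$, and $a_j=\langle D,\Pi t^j\rangle$ for $j<0$. Then $u-\sum_{j\ge0}a_j\phi^j\in V$. Also, $D-\sum_{j<0}a_j\phi^j$ is a combination of the $\phi^j$ with $j\ge0$. All coefficients decay geometrically, so by \eqref{eq:norms} these expansions also converge in the weighted norms. Hence
\begin{equation}\label{eq:w}
\bw=\sum_{j\ge0}a_j\,\sP^\perp(\phi^j/\sqrt v)-\sum_{j<0}a_j\,\sP(\sqrt v\,\phi^j).
\end{equation}

For $j\ge0$, we have $a_j=\sqrt n\int\Pi t^j\dd(\hat\mu-\mu^*)$, and $\Pi\ge0$ on $I$. By Lemma~\ref{lem:nodes}(i),
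\[
|a_j|\le q^j\sqrt n\int\Pi\dd(\hat\mu+\mu^*)\le q^j(a_0+2s).
\]
Moreover, $a_0=\langle\sP^\perp\bu,\sqrt v\,\phi^0\rangle\lesssim s\|\bw\|$. Thus $|a_j|\lesssim sq^j(1+\|\bw\|)$.

For $j<0$, $a_j$ is the $j$th Laurent coefficient of $D/\Pi$. Cauchy's estimate, Lemma~\ref{lem:nodes}(ii) with $F=-D$, and \eqref{eq:delta} give
\[
|a_j|\lesssim r^{|j|}\Big(\frac\delta s+\sum_{i\ge0}r^i|\langle\bd,\phi_-^i/\sqrt v\rangle|\Big).
\]
Define
\[
\xi_1=\eta^{1/2}s\sum_{i\ge0}r^i\big|\langle\bz,\sP^\perp(\phi_-^i/\sqrt v)\rangle\big| .
\]
By \eqref{eq:var} and \eqref{eq:norms}, $\E\xi_1^2\lesssim1$. By \eqref{eq:split} and \eqref{eq:norms}, on $\Ec$ we have
\[
|a_j|\lesssim r^{|j|}\eta^{-1/2}s^{-1}M,\qquad M:=1+\xi_1+\delta+\|\bw\| .
\]

So the $j$th term of \eqref{eq:w} is a multiple of a deterministic vector, and has norm $O(\eta^{-1/2}e^{-c|j|}M)$. Orthonormalize these deterministic vectors in the order $j=0,-1,1,-2,\dots$, discarding dependent ones. This gives a deterministic orthonormal system $e_1,e_2,\dots$ whose closed span contains $\bw$, with
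\begin{equation}\label{eq:decay}
|\langle\bw,e_i\rangle|\lesssim\eta^{-1/2}e^{-ci}M\qquad\text{on }\Ec .
\end{equation}

\emph{Step 5: conclusion.} Let $\xi_2^2=\sum_ii^{-2}\langle J\bz,e_i\rangle^2$ and $\xi=1+\xi_1+\xi_2$. By \eqref{eq:var}, $\E\xi^2\lesssim1$. For every integer $d\ge1$, \eqref{eq:energy} and \eqref{eq:decay} give, on $\Ec$,
\[
\delta+\|\bw\|^2\le(1+d\xi)\|\bw\|+C\eta^{-1/2}\xi\Big(\sum_{i>d}ie^{-ci}\Big)(\xi+\delta+\|\bw\|).
\]
Choose $d\lesssim\log(e\xi/\eta)$ so that the coefficient of the last bracket is at most $1/2$. Then $\delta$ is absorbed by the left side, and $\|\bw\|\le3d\xi$. Hence
\[
\E[\|\bw\|\mathbf 1_\Ec]\lesssim\log(e/\eta).
\]
By \eqref{eq:gain} and \eqref{eq:eta}, $\|\sqrt v\,\tau_k\|\lesssim\sigma_k\eta^{c_1/2}$. Finally, \eqref{eq:split} gives
\[
\sqrt n\,\Delta_k=\langle\bu,\sqrt v\,\tau_k\rangle=\langle\bz,\sP(\sqrt v\,\tau_k)\rangle+\langle\bw-\sP\be,\sqrt v\,\tau_k\rangle .
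\]
Using \eqref{eq:var} once more, $\sqrt n\,\E[|\Delta_k|\mathbf 1_\Ec]\lesssim\sigma_k\eta^{c_1/2}\log(e/\eta)\lesssim\sigma_k$.
\end{proof}

\begin{lemma}\label{lem:nodes}
Let $\mu$ be a finite positive measure on $I$ with $\mu(I)>1$, and let $r=(1+q)/2$. There are $N\ge1$ and products $B_N$, $B_{N-1}$ of $N$ and $N-1$ factors $b_y$ with $y\in I$ that have the following properties. With $\Pi=B_N^2$, $\Pi_-=B_{N-1}^2$ and $s=(1+N)^{(1-\kappa)/2}$:
\begin{enumerate}
\item[(i)] $\int\Pi\dd\mu\le s$.
\item[(ii)] If $F$ is analytic on the closed unit disc and nonnegative on $I$, then
\[
\sup_{|t|=r}|F/\Pi|\lesssim\frac1s\int F\dd\mu+\sum_{j\ge0}r^j|\langle F,\Pi_-t^j\rangle| .
\]
\end{enumerate}
The implicit constant does not depend on $\mu$.
\end{lemma}
\begin{proof}
Suppose that $\mu$ has at least $N$ support points. For $p\le t_1\le\dots\le t_N\le q$, consider the monic polynomial of degree $N$ that is orthogonal to all lower degrees with respect to $\prod_i(1-t_it)^{-2}\dd\mu(t)$. It depends continuously on $(t_i)$ and has $N$ simple zeros in $I$. By Brouwer's theorem, the map from $(t_i)$ to these ordered zeros has a fixed point. At this point the $t_i$ are distinct, and $B_N=\prod_ib_{t_i}$ satisfies
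\begin{equation}\label{eq:orth}
\int\frac{B_N(t)^2}{t-t_i}\dd\mu(t)=0,\qquad i=1,\dots,N .
\end{equation}
Let $B_0=1$ and $\Lambda_N=\int B_N^2\dd\mu$. Since $\sup_{y,t\in I}|b_y(t)|<1$, $\Lambda_N$ tends to zero geometrically. It vanishes if $\mu$ has exactly $N$ support points. So there is a first $N$ with $\Lambda_N\le(1+N)^{(1-\kappa)/2}$, and $N\ge1$ because $\Lambda_0>1$. Then (i) holds and $\Lambda_{N-1}\gtrsim s$.

Let $r_1=(q+r)/2$, and let $r'\in\{r_1,r\}$. Write $F/\Pi_-=F_++F_-$. Here $F_+=\sum_{j\ge0}\langle F,\Pi_-t^j\rangle t^j$, and $F_-$ is the sum of the principal parts at the zeros of $\Pi_-$. Take any $A>\sum_j(r')^j|\langle F,\Pi_-t^j\rangle|$, so that $|F_+|\le A$ on $|t|\le r'$. The rational function $R=F_-+A$ satisfies
\[
R\ge F/\Pi_-\ge0\ \text{ on }I,\qquad R(\infty)=A,\qquad\int\Pi_-R\dd\mu\le\int F\dd\mu+2A\Lambda_{N-1}.
\]
Lemma~\ref{lem:quad} below therefore gives
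\begin{equation}\label{eq:minus}
\sup_{|t|=r'}|F/\Pi_-|\lesssim\frac1s\int F\dd\mu+\sum_{j\ge0}(r')^j|\langle F,\Pi_-t^j\rangle| .
\end{equation}

It remains to bound $\Pi_-/\Pi$ on $|t|=r$. Taking $F=\Pi$ in \eqref{eq:minus} gives $|\Pi/\Pi_-|\le C$ on $|t|=r_1$, and we may take $C\ge1$. This ratio has modulus one on $|t|=1$, and has no zeros or poles between the two circles. So $\log C-\log|\Pi/\Pi_-|$ is nonnegative and harmonic on $r_1<|t|<1$. Its mean on $|t|=r$ is $\log C-2\log r$, because each $\log|b_y|$ has mean $\log r$ there. By Harnack's inequality, it is bounded by a constant on $|t|=r$. Together with \eqref{eq:minus}, this proves (ii).
\end{proof}

\begin{lemma}\label{lem:quad}
Let $t_1,\dots,t_N\in I$ be distinct. Suppose that $B_N=\prod_ib_{t_i}$ satisfies \eqref{eq:orth} and that $\Lambda=\int B_N^2\dd\mu>0$. Let $R$ be a rational function that is nonnegative on $I$, has $0<R(\infty)<\infty$, and has poles only at the $t_i$, of order at most two. Then, for $r'>q$,
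\[
\sup_{|t|=r'}|R(t)|\le\frac C\Lambda\int B_N^2R\dd\mu,
\]
where $C$ depends only on $(p,q,r')$.
\end{lemma}
\begin{proof}
The case $N=0$ is trivial. Let $J_i=\int B_N^2(t-t_i)^{-2}\dd\mu$. Consider any rational function $\tilde R$ that is finite at infinity and has poles only at the $t_i$, of order at most two. If $\tilde\alpha_i$ is the coefficient of $(t-t_i)^{-2}$ in its partial fraction expansion, then \eqref{eq:orth} gives
\begin{equation}\label{eq:gauss}
\int B_N^2\tilde R\dd\mu=\tilde R(\infty)\Lambda+\sum_i\tilde\alpha_iJ_i .
\end{equation}
Let $W(t)=(t-p)(q-t)$, which lies in $[0,1]$ on $I$. Apply \eqref{eq:gauss} to $\tilde R=W\cdot(\sum_iy_i/(t-t_i))^2$ with real $y_i$. The left side is nonnegative, so
\[
\Lambda\Big(\sum_iy_i\Big)^2\le\sum_iW(t_i)J_iy_i^2 .
\]
It follows that $W(t_i)J_i>0$ for each $i$. The choice $y_i=1/(W(t_i)J_i)$ then gives
\begin{equation}\label{eq:christ}
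\sum_i\frac1{J_i}\le\sum_i\frac1{W(t_i)J_i}\le\frac1\Lambda .
\end{equation}

The polynomial $R\prod_i(t-t_i)^2$ has degree $2N$ and is nonnegative on $I$. By the Markov--Luk\'acs theorem \cite[Theorem 1.21.1]{Szego}, it equals $S_1^2+WS_2^2$ for real polynomials with $\deg S_1\le N$ and $\deg S_2\le N-1$. Hence, with real coefficients,
\[
R=\Big(y_0+\sum_i\frac{y_i}{t-t_i}\Big)^2+W\Big(\sum_i\frac{z_i}{t-t_i}\Big)^2,\qquad R(\infty)=y_0^2-\Big(\sum_iz_i\Big)^2 .
\]
By \eqref{eq:gauss},
\[
S:=\frac1\Lambda\int B_N^2R\dd\mu=R(\infty)+\frac1\Lambda\sum_{i\ge1}\big(y_i^2+W(t_i)z_i^2\big)J_i .
\]
The Cauchy--Schwarz inequality and \eqref{eq:christ} give $\sum_{i\ge1}|y_i|\le\sqrt S$ and $\sum_i|z_i|\le\sqrt S$. Then $y_0^2\le2S$. The result follows because $|t-t_i|\ge r'-q$ on $|t|=r'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
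Let $k=k_n$ and $e=(1-q^2)^\kappa\int(1-qt)^{-\kappa}\dd\nu_k$. Expanding $(1-qt)^{-\kappa}$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:cheb}(b) give $|e|\lesssim\sigma_k^{-1}\le n^{-1/2}$. Let $\delta_q$ be the point mass at $q$, and define
\[
\mu_0=A(\delta_q+\nu_0),\qquad\mu_1=\mu_0+\frac A2(\nu_k-e\,\delta_q),
\]
where the constant $A$ is chosen so that $\int(1-qt)^{-\kappa}\dd\mu_0=1$. By the choice of $e$, the same identity holds for $\mu_1$. Since $|\nu_k|\le\nu_0$, we have $\mu_1\ge\mu_0/2$ for large $n$. So $\mu_0$ and $\mu_1$ correspond to distributions $H_0,H_1\in\Pc([L,U])$.

The atom at $q$ gives $f_{H_0}(x)\ge Ac_xq^{2x}$. By Lemma~\ref{lem:cheb}(b),
\begin{equation}\label{eq:chi}
\chi^2(f_{H_1}\|f_{H_0})\le\frac A4\sum_xc_x\Big(\int t^x\dd\nu_k-eq^x\Big)^2\lesssim\frac1n .
\end{equation}
On the other hand, $g_{H_1}-g_{H_0}=\frac A2(\gamma_k-eK_q)$. Lemma~\ref{lem:saddle} below, \eqref{eq:kn} and $\alpha<1/2$ give
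\begin{equation}\label{eq:sep}
\TV(g_{H_1},g_{H_0})\ge c\,\omega_{k_n}-Cn^{-1/2}\gtrsim r_n .
\end{equation}
We use the inequality $\sum\min(f_{H_0}^{\otimes n},f_{H_1}^{\otimes n})\ge\frac12\exp\{-n\,\mathrm{KL}(f_{H_1}\|f_{H_0})\}$; see \cite[Lemma 2.6]{Tsy}. By \eqref{eq:chi}, its right side is bounded below by a constant. The triangle inequality and \eqref{eq:sep} then show that the risks of any estimator at $H_0$ and $H_1$ sum to at least $c\,r_n$.
\end{proof}

The proof of the next lemma parallels the saddle-point derivation of Fej\'er's formula for Laguerre polynomials.

\begin{lemma}\label{lem:saddle}
For all sufficiently large $k$, $\int_1^2|\gamma_k(\theta)|\dd\theta\gtrsim\omega_k$.
\end{lemma}
\begin{proof}
All estimates are uniform in $\theta\in[1,2]$. By \eqref{eq:contour},
\[
|\gamma_k(\theta)|\asymp\Big|\oint t^{-\kappa}e^{-\theta/(qt)}\Psi(t)^{-k}\frac{\Psi'(t)}{\Psi(t)}\dd t\Big| .
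\]
Let $G(t)=\log(\Psi(0)/\Psi(t))=d_1t+d_2t^2+O(t^3)$, where $d_1,d_2$ are real. By \eqref{eq:green}, $d_1=\int(1/y-y)\dd\varpi(y)>0$, and $G(-z)\le-cz$ for $0\le z\le1$. Put
\[
\varepsilon=\sqrt{\frac\theta{qd_1k}},\qquad M=d_1k\varepsilon=\frac\theta{q\varepsilon}\asymp\sqrt k .
\]
Deform the contour to the boundary of $\{\varepsilon<|t|<1\}\setminus[-1,-\varepsilon]$. The unit circle contributes $O(\rho^{-k})$, which is negligible.

On the two sides of the slit, write $t=-\varepsilon z$ with $z\ge1$. The exponent $M/z+kG(-\varepsilon z)$ is at most $M/z-cMz$, and also at most $M/z-Mz+Cz^2$. For a large constant $z_0$, it is therefore at most $-cMz/2$ when $z\ge z_0$, and at most $C-M(z-1)$ when $z\le z_0$. So the slit contributes $O(\rho_0^{-k}\varepsilon^{1-\kappa}/M)$.

On the small circle, write $t=\varepsilon e^{i\varphi}$. Then $-\theta/(qt)+kd_1t=2iM\sin\varphi$. Up to a factor of modulus one, this circle contributes
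\[
d_1\rho_0^{-k}\varepsilon^{1-\kappa}\Big\{\int_{-\pi}^\pi e^{2iM\sin\varphi}\,e^{i(1-\kappa)\varphi}\exp\big(d_2k\varepsilon^2e^{2i\varphi}\big)\dd\varphi+O(1/M)\Big\}.
\]
Since $k\varepsilon^2=\theta/(qd_1)$, the amplitude is smooth and does not depend on $k$. Stationary phase at $\varphi=\pm\pi/2$ shows that the integral equals
\[
2\sqrt{\pi/M}\,e^{-d_2k\varepsilon^2}\cos\Big(2M+\frac\pi4-\frac{\kappa\pi}2\Big)+O(1/M).
\]
Now $\rho_0^{-k}\varepsilon^{1-\kappa}M^{-1/2}\asymp\omega_k$. Hence
\[
|\gamma_k(\theta)|\ge\omega_k\Big\{c\,\Big|\cos\Big(2\sqrt{d_1k\theta/q}+\frac\pi4-\frac{\kappa\pi}2\Big)\Big|-Ck^{-1/4}\Big\}.
\]
Integrating over $\theta\in[1,2]$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:post}}\label{app:post}
\begin{proof}[Proof of Theorem~\ref{thm:post}]
For $H,H'\in\Pc([L,U])$,
\[
f_{H'}(x)(\pi_H-\pi_{H'})(\theta\mid x)=\frac{e^{-\theta}\theta^x}{x!}(g_H-g_{H'})(\theta)+\pi_H(\theta\mid x)(f_{H'}-f_H)(x).
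\]
Summing over $x$ and integrating over $\theta$ gives
\[
|\wTV(\pi_H,\pi_{H'})-\TV(g_H,g_{H'})|\le\TV(f_H,f_{H'})\le h(f_H,f_{H'}).
\]
The upper bound follows from Theorem~\ref{thm:upper} and Lemma~\ref{lem:hell}, since $\sqrt{\log n/n}\lesssim r_n$.

For the lower bound, take $H_0,H_1$ from Appendix~\ref{app:lower}. By \eqref{eq:chi} and \eqref{eq:sep}, $\wTV(\pi_{H_1},\pi_{H_0})\gtrsim r_n$. Since $f_{H_1}\ge f_{H_0}/2$, every $\hat\pi$ satisfies
\[
\wTV(\hat\pi,\pi_{H_0})+\wTV(\hat\pi,\pi_{H_1})\ge\tfrac12\wTV(\pi_{H_1},\pi_{H_0}).
\]
The same two-point argument completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}\label{app:free}
\begin{proof}[Proof of Theorem~\ref{thm:free}]
We may assume that $\varepsilon$ is small. Put $\ell=\log(1/\varepsilon)$. The measure $\mu_H$ now lives on $[0,1/q)$. Let $\mu'$ be its restriction to $[0,1]$.

\emph{Step 1: moments.} Let $x_0=\lceil\ell/\log(1/q)\rceil$, so that $q^{x_0}\asymp\varepsilon$. We have $|f_H(x)-f^*(x)|\le2\varepsilon\sqrt{f^*(x)}+\varepsilon^2$ and $f^*(x)\le c_xq^{2x}$. Since $1/c_x\lesssim1+x$,
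\[
\Big|\int t^x\dd(\mu_H-\mu^*)\Big|\le\frac{2\varepsilon}{\sqrt{c_x}}+\frac{\varepsilon^2}{c_xq^x}\lesssim\varepsilon\ell\qquad\text{for }x\le x_0 .
\]
In particular, $\int t^{x_0}\dd(\mu_H+\mu^*)\lesssim\varepsilon\ell$. This quantity bounds $\int_{t>1}t^x\dd\mu_H$ for $x\le x_0$, and it bounds $\int t^x\dd(\mu'+\mu^*)$ for $x>x_0$. Therefore
\begin{equation}\label{eq:mom}
\sup_{x\ge0}\Big|\int t^x\dd(\mu'-\mu^*)\Big|\lesssim\varepsilon\ell .
\end{equation}
By \eqref{eq:mom}, the part of $g_H$ coming from $t>1$ has mass
\[
1-\int(1-qt)^{-\kappa}\dd\mu'=\sum_xc_xq^x\int t^x\dd(\mu^*-\mu')\lesssim\varepsilon\ell .
\]
This is smaller than the right side of \eqref{eq:stab}.

\emph{Step 2: mass outside $I$.} Choose an even $k$ with $\rho^{-k}\asymp\varepsilon\ell^2$, so that $k\asymp\ell$. By \eqref{eq:mom} and Lemma~\ref{lem:cheb}(a),
\begin{equation}\label{eq:tauj}
\Big|\int\tau_j\dd(\mu'-\mu^*)\Big|\lesssim\rho^{j-k},\qquad j\le k .
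\end{equation}
Because $k$ is even and $\Psi$ is real on $[0,1]\setminus I$, we have $|\Psi|^k\le2\tau_k+3$ on $[0,1]$. The case $j=k$ of \eqref{eq:tauj} then gives
\begin{equation}\label{eq:outside}
\int|\Psi|^k\dd(\mu'+\mu^*)\lesssim1 .
\end{equation}

\emph{Step 3: the Chebyshev remainder.} Let $R_t=K_t-\gamma_0-2\sum_{1\le j<k}\tau_j(t)\gamma_j$. We claim that
\begin{equation}\label{eq:rem}
\|R_t\|_1\lesssim k\,\omega_k|\Psi(t)|^k,\qquad 0\le t\le1 .
\end{equation}
Put $y=|\Psi(t)|/\rho_0$ and $a=\kappa/2-3/4>-1$. By Lemma~\ref{lem:cheb}(c), $\|\tau_j(t)\gamma_j\|_1\lesssim(1+j)^ay^j$. If $y\le e^{-1/k}$, then \eqref{eq:cheb} gives
\[
\|R_t\|_1\lesssim\sum_{j\ge k}j^ay^j\lesssim k^{a+1}y^k .
\]
If $y>e^{-1/k}$, then $\|K_t\|_1\le(1-q)^{-\kappa}$ gives
\[
\|R_t\|_1\lesssim1+\sum_{j<k}(1+j)^ay^j\lesssim k^{a+1}y^k .
\]
This proves \eqref{eq:rem}.

Combining \eqref{eq:tauj}--\eqref{eq:rem},
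\[
\Big\|\int K_t\dd(\mu'-\mu^*)\Big\|_1\lesssim\sum_{j<k}\omega_j\rho^{j-k}+k\,\omega_k
\lesssim\ell^{\kappa/2+1/4}(\varepsilon\ell^2)^{2\alpha}.
\]
Since $4\alpha<2$, this proves \eqref{eq:stab}.

For the unconstrained NPMLE, take $\varepsilon=\max\{h(f_\tH,f^*),n^{-1/2}\}$, and use $\TV\le1$ when $\varepsilon>1/2$. Lemma~\ref{lem:hell} and Jensen's inequality give $\E\varepsilon^{2\alpha}\lesssim(\log n/n)^\alpha$. The last claim follows because $9/4+\alpha<3$.
\end{proof}

\section{Proofs for Section~\ref{sec:sets}}\label{app:sets}
\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Let $H,H'\in\Pc([L,U])$ and $T=\TV(g_H,g_{H'})$. The two joint laws of $(\theta,X)$ are at total variation distance $T$. So $|\Cov_H(\Ic)-\Cov_{H'}(\Ic)|\le T$ for every rule $\Ic$, and $\TV(f_H,f_{H'})\le T$. Taking $H=\hH$, $H'=H^*$ and $\Ic=\Ic_\hH$, the coverage bound follows from Theorem~\ref{thm:upper}.

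For the length, note that $\E_H\theta\le\kappa/L$. For every $M>0$,
\[
\beta=\mathbb P_H\{\pi_H(\theta\mid X)<k_H\}\le\frac\kappa{LM}+k_HM .
\]
The choice $M=2\kappa/(L\beta)$ gives $k_H\ge k_0:=\beta^2L/(4\kappa)$. Hence $|\Ic_H(x)|\le1/k_0$ for all $x$. It follows that
\begin{equation}\label{eq:len1}
|\Len_H(\Ic)-\Len_{H'}(\Ic)|\le T/k_0\qquad\text{for }\Ic\in\{\Ic_H,\Ic_{H'}\}.
\end{equation}
The rule $\Ic_H$ maximizes $\Cov_H-k_H\Len_H$. Therefore
\begin{equation}\label{eq:len2}
\Len_H(\Ic_H)-\Len_H(\Ic_{H'})\le\frac{(1-\beta)-\Cov_H(\Ic_{H'})}{k_H}\le\frac T{k_0}.
\end{equation}
Apply \eqref{eq:len2} to the pairs $(H^*,\hH)$ and $(\hH,H^*)$, and use \eqref{eq:len1}. This gives
\[
|\Len_{H^*}(\Ic_\hH)-\Len_{H^*}(\Ic_{H^*})|\le\frac3{k_0}\TV(g_\hH,g_{H^*}).
\]
Theorem~\ref{thm:upper} completes the proof.
\end{proof}

\end{document}
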